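\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\newcommand{\ol}{\overline}
\newcommand{\N}{\mathbb N}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Finite generation of infinitely iterated wreath products]
{An elementary proof of the finite generation criterion for infinitely
iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F05; Secondary 20E18, 20E22.}
\keywords{Generation; wreath product; directed automorphism}

\begin{abstract}
Let $G_1,G_2,\ldots$ be finite transitive groups of degrees
$n_1,n_2,\ldots$. Detomi and Lucchini proved that the profinite group
$\cdots\wr G_2\wr G_1$ is finitely generated exactly when
$\prod_i G_i/G_i'$ is finitely generated and the ratios
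$d(G_i)/(n_1\cdots n_{i-1})$ are bounded. We give a short proof by
constructing generators. It uses no crowns, no cohomology, no probabilistic
estimates and no consequence of the classification of the finite simple
groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix finite transitive permutation groups $G_1,G_2,\ldots$ and write $n_i$ for
the degree of $G_i$. The permutational wreath products
$W_m=G_m\wr\cdots\wr G_2\wr G_1$ form an inverse system, whose limit is the
profinite group
\[
W_\infty=\varprojlim_m W_m .
\]
We write $d(G)$ for the least number of generators of a group $G$, in the
topological sense when $G$ is profinite.

Bondarenko \cite{bond} showed that, if the numbers $d(G_i)$ are bounded, then
$W_\infty$ is finitely generated precisely when $\prod_i G_i/G_i'$ is. Detomi
and Lucchini \cite{DL} then settled the general case.

\begin{thm}[Detomi, Lucchini]\label{main}
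For any sequence $(G_i)_{i\in\N}$ of finite transitive groups, of degrees
$n_i$, finite generation of $W_\infty$ is equivalent to the following two
conditions together:
\begin{enumerate}
\item the profinite group $\prod_{i=1}^\infty G_i/G_i'$ is finitely generated;
\item for some integer $d$, the inequality $d(G_i)\le d\cdot n_1\cdots n_{i-1}$
holds for all $i>1$.
\end{enumerate}
\end{thm}

The necessity of the conditions is easy. The proof of sufficiency in \cite{DL}
rests on the theory of crown-based powers \cite{dvl}, on a comparison of the
crowns of $H$ and $H\wr K$, and on Lucchini's cohomological computation of the
number of generators of the augmentation ideal of a wreath product \cite{luc}.
It also needs two theorems on groups with a unique minimal normal subgroup
\cite{meneg,morini}, both of which depend on the classification of the finite
simple groups.

The purpose of this note is to prove Theorem~\ref{main} directly. Apart from
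basic facts on the Frattini subgroup, the only tool is Jordan's remark that a
finite group is not covered by the conjugates of a proper subgroup. With
$c=d(\prod_i G_i/G_i')$, the proof gives
\begin{equation}\label{bound}
d(W_\infty)\le \max\bigl(d+1,\,d(G_1)\bigr)+c+3 .
\end{equation}
The proof is complete at the end of Section~\ref{iterated}. In
Section~\ref{number} we deduce from it that
\begin{equation}\label{bound2}
d(W_\infty)\le \max\bigl(d+2,\,d(W_{i_0})\bigr)+\max(c,1)
\qquad\text{whenever } n_1\cdots n_{i_0}\ge 4 .
\end{equation}
For $c\ge 1$ this is the numerical estimate that accompanies the theorem in
\cite{DL}, with $4$ in place of a constant coming from \cite{morini}. When all
the $G_i$ are perfect, our estimate allows one generator more than theirs.

The idea is to divide the work between two sets of generators of a subgroup
$U$ of $W_m$, viewed as a group acting on a rooted tree. The first set makes
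the stabilizer in $U$ of a vertex of level $i-1$ induce the whole of $G_i$ on
the children of that vertex. This only uses condition (2) and the
spanning-tree count behind Schreier's index formula. It follows that the
elements of $G_i$ which $U$ can perform at one vertex alone, up to level $i$,
form a \emph{normal} subgroup of $G_i$. So the second set only has to supply
normal generators of each $G_i$. Their number is governed by $G_i/G_i'$,
however large $d(G_i)$ may be.

Our second set consists of directed automorphisms in the sense of Grigorchuk
\cite{grig}. The use of such elements, and of commutators to isolate a single
vertex, is familiar from the work of Neumann \cite{neumann} and Segal
\cite{segal}. The closest model is Bondarenko's proof \cite{bond}, in which
the directed generators carry a whole generating set of every $G_i$; this is
why $d(G_i)$ has to be bounded there. The treatment of normal generators is in
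the spirit of Kutzko's theorem on the weight of a group \cite{kutzko}. For
particular sequences more precise results are known: see \cite{bhat,quick} for
non-abelian simple groups, and \cite{luquick} for alternating, symmetric and
cyclic groups.

\section{Normal generation of finite groups}\label{normal}

The first lemma takes care of abelian quotients, and the second of non-abelian
simple quotients.

\begin{lemma}\label{supp}
Given finite groups $H_1,\ldots,H_k$, there are subgroups $Q_i\le H_i$ such
that $Q_iH_i'=H_i$ for all $i$ and
$d(\prod_i Q_i)=d(\prod_i H_i/H_i')$.
\end{lemma}

\begin{proof}
Take $Q_i$ minimal subject to $Q_iH_i'=H_i$, and put $D_i=Q_i\cap H_i'$. A
maximal subgroup $T$ of $Q_i$ not containing $D_i$ would satisfy $TD_i=Q_i$,
hence $TH_i'=H_i$, against minimality. So $D_i\le\frat Q_i$. As $Q_i$ is
normal in $Q=\prod_iQ_i$, we have $\frat Q_i\le\frat Q$. Thus $D=\prod_iD_i$
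lies in $\frat Q$, and $d(Q)=d(Q/D)=d(\prod_iH_i/H_i')$.
\end{proof}

For a finite group $H$, let $M_1,\ldots,M_t$ be the normal subgroups for which
$S_j=H/M_j$ is non-abelian simple. We recall two standard facts.
\begin{itemize}
\item[(a)] The natural map $H\to S_1\times\cdots\times S_t$ is onto. Indeed,
for fixed $j$ each $M_l$ with $l\ne j$ maps onto the perfect group $S_j$.
Hence so does the iterated commutator of these $M_l$, which lies in all of
them.
\item[(b)] A proper normal subgroup $R$ with $RH'=H$ lies in some $M_j$.
Indeed, a maximal normal subgroup containing $R$ cannot contain $H'$.
\end{itemize}

\begin{lemma}\label{pair}
Every finite group $H$ has elements $x,y$ with the following property: if
$R\trianglelefteq H$, $RH'=H$ and $[x^h,y]\in R$ for some $h\in H$, then
$R=H$.
\end{lemma}

\begin{proof}
Choose $1\ne\xi_j\in S_j$. Its centralizer is a proper subgroup of $S_j$, so
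the conjugates of this centralizer do not cover $S_j$. Hence some
$\eta_j\in S_j$ commutes with no conjugate of $\xi_j$. By (a) there are
$x,y\in H$ with images $\xi_j,\eta_j$ in $S_j$ for all $j$. Then no commutator
$[x^h,y]$ belongs to any $M_j$, and (b) applies.
\end{proof}

\section{Full subgroups of wreath products}\label{full}

In this section $H$ is a finite group and $K$ is a transitive group on a set
$\Omega$ of size $n$; all actions are on the right. An element
$g\in H\wr K$ is given by its image in $K$, through which it acts on $\Omega$,
and by its \emph{labels} $g|_\omega\in H$, for $\omega\in\Omega$. Labels
multiply by the rule
\begin{equation}\label{rule}
(gg')|_\omega=g|_\omega\cdot g'|_{\omega^g}.
\end{equation}
Let $\omega*h$ denote the element of the base group with label $h$ at $\omega$
and label $1$ elsewhere. Then
\begin{equation}\label{conj}
(\omega*h)^g=\omega^g*h^{g|_\omega}.
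\end{equation}

We call a subgroup $U\le H\wr K$ \emph{full} if it is transitive on $\Omega$
and, for some $\alpha\in\Omega$, the homomorphism $g\mapsto g|_\alpha$ maps
the stabilizer $U_\alpha$ onto $H$. If $H$ is transitive on a set $X$, then a
full subgroup is transitive on $\Omega\times X$, where the action is
$(\omega,\xi)^g=(\omega^g,\xi^{g|_\omega})$.

\begin{lemma}\label{rigid}
If $U$ is full, then $R(U)=\{h\in H\mid \omega*h\in U\}$ is a normal subgroup
of $H$ which does not depend on $\omega\in\Omega$. If moreover $R(U)=H$ and
$U$ projects onto $K$, then $U=H\wr K$.
\end{lemma}

\begin{proof}
Write $R_\omega$ for the subgroup defined by $\omega$. By \eqref{conj},
$R_{\alpha^g}=(R_\alpha)^{g|_\alpha}$ for all $g\in U$. Taking $g\in U_\alpha$
shows that $R_\alpha$ is normal in $H$, and then transitivity gives
$R_\omega=R_\alpha$ for every $\omega$. If $R(U)=H$, then $U$ contains the
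base group, and the last claim follows.
\end{proof}

\begin{lemma}\label{schreier}
Suppose that $k_1,\ldots,k_e\in K$ generate a transitive subgroup and that
$d(H)\le (e-1)n+1$. Then $k_1,\ldots,k_e$ have preimages in $H\wr K$ which
generate a full subgroup.
\end{lemma}

\begin{proof}
Form the graph on $\Omega$ with an edge $(\omega,j)$ from $\omega$ to
$\omega^{k_j}$ for each $\omega\in\Omega$ and $1\le j\le e$. It is connected
and has $en$ edges, so $(e-1)n+1$ edges lie outside a spanning tree. Assign
$1$ to the edges of the tree, and assign elements generating $H$ to the other
edges. Let $a_j$ be the preimage of $k_j$ whose label at each $\omega$ is the
element assigned to $(\omega,j)$.

Fix $\alpha\in\Omega$ and an edge outside the tree, with assigned element $h$.
Walk in the tree from $\alpha$ to the start of this edge, cross the edge, and
return to $\alpha$ in the tree. This walk spells a word in the $a_j^{\pm1}$
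whose value $g$ fixes $\alpha$, and $g|_\alpha=h$ by \eqref{rule}. Since these
elements $h$ generate $H$, the group $\langle a_1,\ldots,a_e\rangle$ is full.
\end{proof}

\section{Iterated wreath products}\label{iterated}

An inverse limit of finite groups with surjective transition maps is generated
by $r$ elements if and only if each of its terms is, because the generating
$r$-tuples form an inverse system of finite sets. So it is enough to study the
groups $W_m$.

The necessity of the conditions is seen as in \cite{DL}. Let $K$ be transitive
of degree $n$. By \eqref{rule}, the labels of a generating set of $H\wr K$
generate $H$, so $d(H)\le n\cdot d(H\wr K)$. Also, the abelianization of
$H\wr K$ is $H/H'\times K/K'$, the first component being the product of all
labels modulo $H'$. Hence $W_m/W_m'\cong\prod_{i=1}^mG_i/G_i'$ and
$d(G_m)\le n_1\cdots n_{m-1}\,d(W_m)$. If $W_\infty$ is finitely generated,
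conditions (1) and (2) follow.

Sufficiency, together with \eqref{bound}, is a consequence of the next result.

\begin{thm}\label{finite}
Let $G_1,\ldots,G_m$ be finite transitive groups of degrees $n_1,\ldots,n_m$.
Let $c,d$ be integers such that $d(\prod_{i=1}^mG_i/G_i')\le c$ and
$d(G_i)\le d\cdot n_1\cdots n_{i-1}$ for $1<i\le m$. Then
\[
d(W_m)\le e+c+3,\qquad\text{where } e=\max\bigl(d+1,\,d(G_1)\bigr).
\]
\end{thm}

\begin{proof}
Deleting the groups of degree $1$ affects neither $W_m$ nor the hypotheses,
and does not increase $e$. So we may assume that $m\ge2$ and that each $G_i$
acts on an alphabet $X_i$ containing two letters $0$ and $1$.

The group $W_i=G_i\wr W_{i-1}$ acts faithfully on the set
$\Omega_i=X_1\times\cdots\times X_i$ of words of length $i$. For
$v\in\Omega_{i-1}$ and $h\in G_i$ we regard $v*h$ as an element of $W_l$ for
every $l\ge i$: it applies $h$ to the $i$-th letter of the words beginning
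with $v$, and changes nothing else. Its image in $W_l$ for $l<i$ is trivial.
Put
\[
w_1=1,\quad w_2=01,\quad w_3=001,\quad\ldots,\quad
w_j=0^{j-1}1\in\Omega_j .
\]
None of these words is a prefix of another, so the sets of words beginning
with them are pairwise disjoint.

\smallskip
\emph{The generators.} Start with $e$ generators of $W_1=G_1$ and lift them
successively to $W_2,\ldots,W_m$ by Lemma~\ref{schreier}. This is possible
because $d(G_i)\le(e-1)|\Omega_{i-1}|$, and because a full subgroup of
$G_i\wr W_{i-1}$ is transitive on $\Omega_i$, as the next lifting requires. We
obtain $a_1,\ldots,a_e\in W_m$ whose images generate $W_1$, and generate a
full subgroup of $W_i=G_i\wr W_{i-1}$ for each $i$ with $2\le i\le m$.

Choose $Q_i\le G_i$ by applying Lemma~\ref{supp} to $G_2,\ldots,G_m$, and
choose $x_i,y_i\in G_i$ by Lemma~\ref{pair}. In $W_m$ define
\begin{align*}
Q&=\prod_{i=2}^m\,(w_{i-1}*Q_i), & z&=w_1*[x_2,y_2],\\
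x&=\prod_{i=3}^m\,(w_{i-2}0*x_i), & y&=\prod_{i=3}^m\,(w_{i-2}1*y_i).
\end{align*}
The factors of each product have disjoint supports. In particular
$Q\cong Q_2\times\cdots\times Q_m$, so $d(Q)\le c$. It is therefore enough to
prove that
\[
U=\langle a_1,\ldots,a_e,\,Q,\,x,\,y,\,z\rangle
\]
is the whole of $W_m$.

\smallskip
\emph{The induction.} Let $U_i$ be the image of $U$ in $W_i$, so that
$U_1=W_1$. Let $2\le i\le m$ and suppose that $U_{i-1}=W_{i-1}$. As $U_i$ is
full, Lemma~\ref{rigid} provides the normal subgroup $R=R(U_i)$ of $G_i$, and
$U_i=W_i$ will follow once we know that $R=G_i$. Since $w_{i-1}*Q_i\le Q$, we
have $Q_i\le R$, and so $RG_i'=G_i$. By Lemma~\ref{pair}, it remains to show
that
\begin{equation}\label{goal}
[x_i^h,y_i]\in R\quad\text{for some }h\in G_i .
\end{equation}

For $i=2$ this is ensured by $z$. Let $i\ge3$, and put $u=w_{i-2}0$ and
$v=w_{i-2}1$. The images of $x$ and $y$ in $W_i$ have the form
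\[
\ol x=x'\cdot(u*x_i),\qquad \ol y=y'\cdot(v*y_i).
\]
Here $x'$ is supported on the set $A$ of words in $\Omega_i$ beginning with
some $w_j0$ with $j\le i-3$, and $y'$ is supported on the set $B$ of words
beginning with some $w_j1$ with $j\le i-3$.

Take $s\in G_{i-1}$ with $0^s=1$. Since $U_{i-1}=W_{i-1}$, some $g\in U_i$
projects to $w_{i-2}*s$. This element sends $u$ to $v$. It also fixes every
word of length at most $i-2$, and so preserves $A$. By \eqref{conj},
\[
\ol x^{\,g}=(x')^g\cdot(v*x_i^h),\qquad h=g|_u,
\]
and $(x')^g$ is again supported on $A$. The sets $A$, $B$ and $vX_i$ are
pairwise disjoint. Therefore $U_i$ contains
\[
[\ol x^{\,g},\ol y]=v*[x_i^h,y_i].
\]
This proves \eqref{goal} and completes the induction.
\end{proof}

\section{A sharper bound on the number of generators}\label{number}

Theorem~\ref{main} is now proved. To obtain \eqref{bound2} we apply
Theorem~\ref{finite} to the groups lying below level $i_0$, and then pass to
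the whole group in one step. We use Gasch\"utz's lemma \cite{gaschutz}: if $H$
is finite, $N\trianglelefteq H$ and $d(H)\le r$, then every generating
$r$-tuple of $H/N$ lifts to a generating $r$-tuple of $H$.

\begin{prop}\label{onestep}
Let $H$ be a finite group and $K$ a transitive group of degree $n$. If $c,e$
are positive integers with $d(H/H')\le c$, $d(K)\le e$ and
$d(H)\le(e-1)n+c$, then $d(H\wr K)\le e+c$.
\end{prop}

\begin{proof}
Put $r=(e-1)n+c$. By Gasch\"utz's lemma, $H$ has generators $h_1,\ldots,h_r$
of which the first $c$ generate $H$ modulo $H'$. By fact (a) of
Section~\ref{normal}, $H'$ maps onto the perfect group
$S_1\times\cdots\times S_t$, so there is $f\in H'$ such that $h_1f$ lies in no
$M_j$. By fact (b), the set $Y=\{h_1f,h_2,\ldots,h_c\}$ has normal closure
$H$.

Let $L=\langle f,h_{c+1},\ldots,h_r\rangle$, so that $\langle L,Y\rangle=H$
and $d(L)\le(e-1)n+1$. By Lemma~\ref{schreier}, we can lift $e$ generators of
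$K$ to generators of a full subgroup $V$ of $L\wr K$. Let $\alpha$ be a point
at which the labels of $V_\alpha$ fill $L$. Then
$U=\langle V,\alpha*Y\rangle$ is full in $H\wr K$ and $Y\subseteq R(U)$. Hence
$U=H\wr K$ by Lemma~\ref{rigid}.
\end{proof}

\begin{cor}
Assume conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{main}, and put
$c=d(\prod_iG_i/G_i')$. Then \eqref{bound2} holds.
\end{cor}

\begin{proof}
Let $n=n_1\cdots n_{i_0}\ge4$ and $e=\max(d+2,d(W_{i_0}))$. For $m>i_0$ we have
$W_m=H\wr W_{i_0}$, where $H=G_m\wr\cdots\wr G_{i_0+1}$ and $d(H/H')\le c$.
The groups $G_{i_0+1},\ldots,G_m$ satisfy the hypotheses of
Theorem~\ref{finite} with $dn$ in place of $d$, and $d(G_{i_0+1})\le dn$.
Hence
\[
d(H)\le dn+c+4\le(e-1)n+c .
\]
Proposition~\ref{onestep}, with $\max(c,1)$ in place of $c$, gives
$d(W_m)\le e+\max(c,1)$ for all $m>i_0$.
\end{proof}

\end{document}
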